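\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Simple Construction of\\ Almost Optimal Cover-Free Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An \emph{$(n,(r,s))$-cover-free family} is a collection of subsets of $[n]$ in which, for any $r$ points and any $s$ other points, some member contains the former and misses the latter. Bshouty and Gabizon proved that for all $r$ and $s$ such a family of almost optimal size can be built deterministically in almost linear time. Their proof joins four constructions, each for its own range of $r$.

We give a short, self-contained proof of the whole theorem. After the usual hashing to a domain of size $O(rs)$, the family of all $r$-sets suffices for polylogarithmic $r$. One formula covers every larger $r$: take the points $x$ at which $f(x)+\lambda(x)g(x)$ is small modulo a prime, where $f$ and $g$ are low-degree polynomials and $\lambda$ is a step function.
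\end{abstract}

\section{Introduction}
This paper gives a simple proof of the theorem of Bshouty and Gabizon~\cite{BG} on explicit \emph{cover-free families}. The most familiar use of these families is non-adaptive \emph{group testing}~\cite{KS64}. At most $s$ of $n$ items are defective, and a test reveals whether a chosen pool of items contains a defective one. A good item is cleared when it lies in a pool with no defective item. One therefore wants a short list of pools in which any one item is kept apart from any $s$ others.

\subsection{Cover-Free Families}
In the general notion the single item is replaced by $r$ items.

\begin{definition}[Cover-Free Family]
An \emph{$(r,s)$-pair} in $[n]=\{1,\ldots,n\}$ is a pair of disjoint sets $R,S\subseteq[n]$ with $|R|=r$ and $|S|=s$. A set $F$ \emph{separates} the pair if $R\subseteq F$ and $S\cap F=\emptyset$. A family of subsets of $[n]$ is an \emph{$(n,(r,s))$-CFF} if every $(r,s)$-pair in $[n]$ is separated by one of its members.
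\end{definition}

Taking complements exchanges $r$ and $s$, so we assume $1\le r\le s<n$.

\paragraph{Notation:}
Logarithms are to base $2$, and
$$d:=r+s,\qquad B:=\binom dr,\qquad N(r,s):=\frac{dB}{\log B}.$$
We use the standard estimates
\begin{equation}\label{basic}
2^r\le (d/r)^r\le B\le 2^d,\qquad d\le B\le N(r,s),
\end{equation}
and
\begin{equation}\label{mode}
B\cdot(r/d)^r(s/d)^s\ge \frac1{d+1}.
\end{equation}
The last one holds because its left side is the largest of the $d+1$ terms in the binomial expansion of $(r/d+s/d)^d=1$. Sets are output as characteristic vectors. Time is measured on a RAM where memory accesses and operations on $O(\log n)$-bit integers have unit cost.

\subsection{Previous Results}
For large $n$, every $(n,(r,s))$-CFF has $\Omega(N(r,s)\log n)$ members~\cite{SWZ00}. Following~\cite{BG}, a CFF is called \emph{almost optimal} if it has size $N(r,s)^{1+o(1)}\log n$. Here $o(1)$ does not depend on $n$ and tends to $0$ as $d\to\infty$.

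Porat and Rothschild~\cite{PR11} constructed almost optimal families for $r=1$, and Bshouty~\cite{B15} used their codes to reach all $r=d^{o(1)}$. Fomin, Lokshtanov and Saurabh~\cite{FLS14} covered $r=\omega(d/(\log\log d\,\log\log\log d))$. For general $r$, Gabizon, Lokshtanov and Pilipczuk~\cite{GLP} obtained roughly the square of the optimal dependence on $r$ and $s$.

Bshouty and Gabizon~\cite{BG} quote \cite{B15} and \cite{FLS14} for the two extreme ranges and fill the gap with two further constructions. Both rest on the splitters of Naor, Schulman and Srinivasan~\cite{NSS95}, whose running time has to be analyzed anew. The second also needs dense separating hash families and the hitting sets for combinatorial rectangles of Linial, Luby, Saks and Zuckerman~\cite{LLSZ97}.

We know of no other proof that covers all $r$. The later work of Burjons and Rossmanith~\cite{BR25} on related families has an overhead of $d^{O(d^{5/6})}$, which is too large when, for example, $r=\sqrt d$.

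\subsection{New Proof}
We prove the main theorem of~\cite{BG} in full, with an explicit error term.

\begin{theorem}\label{thm:main}
For all $1\le r\le s<n$, an $(n,(r,s))$-CFF of size at most
$$N(r,s)^{1+o(1)}\cdot\log n$$
can be constructed deterministically in time
$$O(N(r,s)^{1+o(1)}\cdot n\log n).$$
Both $o(1)$ terms are $O(\log\log d/\log d)$ as $d\to\infty$, uniformly in $r$ and $n$.
\end{theorem}

The proof uses no earlier construction as a black box. Apart from elementary estimates, it assumes only Bertrand's postulate, polynomial interpolation, and the inequalities of Bonferroni and Chebyshev. The single formula (\ref{sets}) below replaces both constructions of~\cite{BG}, the splitters and hitting sets behind them, and the construction of~\cite{FLS14}.

The individual ideas are known, and our contribution is the way they are combined. The reduction to a small domain and the treatment of small $r$ are those of~\cite{B15,PR11}; we include a short proof. Guessing a partition of the domain into intervals comes from~\cite{NSS95}. Lemma~\ref{lem:poly} is the inclusion--exclusion argument of Even, Goldreich, Luby, Nisan and Veli\v{c}kovi\'c~\cite{EGLNV}, and Lemma~\ref{lem:line} is the two-point sampling of Chor and Goldreich~\cite{CG89}. Our overall plan is to cut an unlikely event into moderately unlikely stages and let all stages share one sampler seed. Hoza and Zuckerman~\cite{HZ} used this plan to build hitting sets for branching programs.

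\section{Applications of the Result}
The new family has the size and construction time claimed in~\cite{BG}, so it can be substituted wherever that theorem is applied. Examples are the learning of hidden hypergraphs and the algorithms for \textsc{$r$-Simple $k$-Path} and \textsc{$(r,k)$-Monomial Detection}. See~\cite{BG,GLP} for these problems.

\subsection*{Organization of paper}
Section~\ref{sec:overview} explains the idea informally. Section~\ref{sec:const} contains the complete proof.

\section{Proof Overview}\label{sec:overview}
Hashing reduces the domain to $[q]$ with $q=O(rs)$, at the cost of a factor $O(q\log n)$ in size. It remains to find a $(q,(r,s))$-CFF of size $B^{1+o(1)}$.

Fix an $(r,s)$-pair. A random set of density $r/d$ separates it with probability about $1/B$. Take a prime $Q\approx d^{\log d}$, which is large enough that factors polynomial in $d$ are $Q^{o(1)}$. Cut $[q]$ into intervals so that on each of them the random set is correct with probability a little above $1/Q$. The probabilities multiply, so the number $k$ of intervals satisfies $Q^k\approx B$.

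An event of this kind with probability above $1/Q$ needs only $O(\log Q)$-wise independence, however many points of $S$ the interval contains. So a random polynomial of degree $O(\log Q)$ over $\FF_Q$ is also correct on a given interval with probability a little above $1/Q$. A line $\{f+\lambda g:\lambda\in\FF_Q\}$ in the space of polynomials has $Q$ points, and Chebyshev's inequality gives one line that contains a correct polynomial for every interval.

We pay for this line once, a negligible factor $Q^{O(\log Q)}$. For each interval we then pay only for its endpoint and its value of $\lambda$. This costs $(qQ)^k=B^{1+o(1)}$ in total.

\section{The Construction}\label{sec:const}
Fix a prime $q$ with $3rs\le q\le 6rs$. It exists by Bertrand's postulate, and trial division finds it in time $O(q^2)$.

\subsection{Preliminary Results for the Construction}
The first lemma reduces the domain. Its proof is that of Porat and Rothschild~\cite{PR11}, with their binomial tail probabilities replaced by the standard device of doubling weights.

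\begin{lemma}\label{lem:hash}
In time $O(q^2n\log n)$ one can construct $L=O(q\log n)$ functions $h_1,\ldots,h_L:[n]\to[q]$ such that every $(r,s)$-pair $(R,S)$ in $[n]$ satisfies $h_i(R)\cap h_i(S)=\emptyset$ for some $i$.
\end{lemma}
\begin{proof}
Let $m$ be least with $q^m\ge n$, so $q^m<qn\le 6n^3$. Put $t=\lceil\log q^m\rceil$ and $L=qt$. Identify $[q]$ with $\FF_q$ and $[n]$ with a subset of $\FF_q^m$. Say that $a\in\FF_q^m$ \emph{kills} a nonzero vector $v\in\FF_q^m$ if $\langle a,v\rangle=0$.

Give every nonzero vector weight $1$. In round $i=1,\ldots,L$, find an $a$ that kills at most a $1/q$ fraction of the total weight, set $h_i(x)=\langle a,x\rangle$, and double the weights of the killed vectors.

We find $a$ one coordinate at a time. Let $V_j$ be the set of vectors whose last nonzero coordinate is the $j$th. Given $a_1,\ldots,a_{j-1}$, each $v\in V_j$ is killed by exactly one value of $a_j$, whatever the later coordinates are, namely
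$$-(a_1v_1+\cdots+a_{j-1}v_{j-1})/v_j.$$
Choose the value that kills the least weight in $V_j$. It kills at most a $1/q$ fraction of the weight of $V_j$, as required.

The final total weight is at most $q^m(1+1/q)^L\le 2^te^t<2^{3t}$. Hence each nonzero vector is killed in fewer than $3t$ rounds. Since $3t\cdot rs\le L$, some round $i$ kills none of the differences $x-y$ with $x\in R$ and $y\in S$. For this $i$ we have $h_i(R)\cap h_i(S)=\emptyset$.

All weights have $O(\log n)$ bits. We keep a table of inverses in $\FF_q$ and a table of the partial sums $a_1v_1+\cdots+a_{j-1}v_{j-1}$. Choosing $a_j$ and extending the second table takes time $O(q^j)$. So a round takes time $O(q^m)=O(qn)$.\qed
\end{proof}

The second lemma says that a random polynomial of low degree separates two sets almost as often as a random function does.

\begin{lemma}\label{lem:poly}
Let $\ell$ be an integer and $Q\le 2^\ell$ a prime. Let $P\subseteq\FF_Q$ have density $p=|P|/Q\in(0,1/2]$, and let $A,C\subseteq\FF_Q$ be disjoint sets of sizes $a$ and $c$. A uniformly random polynomial $u$ of degree less than $5\ell$ over $\FF_Q$ satisfies
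$$\Pr[\,u(A)\subseteq P\ \text{ and }\ u(C)\cap P=\emptyset\,]\ \ge\ p^a(1-p)^c-\frac1Q.$$
\end{lemma}
\begin{proof}
We may assume that the right side is positive. Then $2^{-a}e^{-pc}\ge p^a(1-p)^c>2^{-\ell}$, so $a\le\ell$ and $pc\le \ell$. Put $t=4\ell$.

By interpolation, the values of $u$ at up to $5\ell$ distinct points are uniform and independent. Condition on the event $u(A)\subseteq P$, which has probability $p^a$. The events $u(x)\in P$, for $x\in C$, still have probability $p$ each, and any $t$ or fewer of them are independent. The conditional probability that none of them occurs is therefore at least
$$\sum_{j=0}^{t-1}(-1)^j\binom cj p^j\ \ge\ (1-p)^c-\binom ct p^t.$$
Here we used the Bonferroni inequalities twice: at the odd depth $t-1$ for our events, and at the even depth $t$ for $c$ fully independent events of probability $p$. Finally,
$$\binom ct p^t\le\left(\frac{epc}{t}\right)^t\le\left(\frac e4\right)^{4\ell}\le 2^{-\ell}\le \frac1Q.$$
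Multiplying by $p^a\le1$ gives the claim.\qed
\end{proof}

The third lemma finds one line through several sets.

\begin{lemma}\label{lem:line}
Let $V$ be a finite vector space over $\FF_Q$, and let $W_1,\ldots,W_j\subseteq V$ satisfy $|W_i|/|V|>j/Q$ for all $i$. Then there are $f,g\in V$ and $\lambda_1,\ldots,\lambda_j\in\FF_Q$ with $f+\lambda_ig\in W_i$ for all $i$.
\end{lemma}
\begin{proof}
Choose $f,g\in V$ uniformly and independently. The $Q$ points $f+\lambda g$, $\lambda\in\FF_Q$, are uniform and pairwise independent. So the number $X_i$ of values $\lambda$ with $f+\lambda g\in W_i$ has $\mathrm{E}X_i>j$ and $\mathrm{Var}\,X_i\le \mathrm{E}X_i$. Chebyshev's inequality gives $\Pr[X_i=0]\le 1/\mathrm{E}X_i<1/j$. Hence with positive probability no $X_i$ is zero.\qed
\end{proof}

\subsection{Construction on the Small Domain}
We define a family $\cG$ of subsets of $[q]$. If $r\le\log^5d$, let $\cG$ consist of all $r$-subsets of $[q]$. This is clearly a $(q,(r,s))$-CFF.

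Now let $r>\log^5 d$. As $d\ge 2r$, this forces $r\ge2$ and then $d>64$. Put $\ell=\lceil\log^2d\rceil$ and fix a prime $Q$ with $2^{\ell-1}<Q\le 2^\ell$. Then $q\le d^3<Q$, so we may regard $[q]$ as a subset of $\FF_Q$. Let
$$P=\{1,\ldots,\lfloor Qr/d\rfloor\}\subseteq\FF_Q,\qquad k=1+\left\lfloor\frac{\log(d^2B)}{\log(Q/d^3)}\right\rfloor.$$
Let $V$ be the space of polynomials of degree less than $5\ell$ over $\FF_Q$. Call $\lambda:[q]\to\FF_Q$ a \emph{step function} if $[q]$ can be partitioned into at most $k$ intervals on each of which $\lambda$ is constant. The family $\cG$ consists of the sets
\begin{equation}\label{sets}
G_{f,g,\lambda}=\{x\in[q]\ :\ f(x)+\lambda(x)g(x)\in P\},
\end{equation}
where $f,g\in V$ and $\lambda$ is a step function.

\begin{lemma}\label{lem:cff}
The sets (\ref{sets}) form a $(q,(r,s))$-CFF.
\end{lemma}
\begin{proof}
Fix an $(r,s)$-pair $(R,S)$ in $[q]$. Let $p=|P|/Q$, and for $I\subseteq[q]$ put
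$$\mu(I)=p^{|R\cap I|}(1-p)^{|S\cap I|}.$$
Since $Q\ge 2d$, we have $(1-\frac1{2r})\frac rd\le p\le \frac rd$. Hence $1/d\le p\le1/2$, $\;p^r\ge\frac12(r/d)^r$ and $1-p\ge s/d$. By (\ref{mode}),
$$\mu([q])\ge\frac{1}{2(d+1)B}\ge\frac1{d^2B}.$$

Scan $[q]$ from left to right, and close the current interval $I$ as soon as $\mu(I)\le d^3/Q$ or the domain ends. Let $I_1,\ldots,I_j$ be the resulting intervals. Adding one point multiplies $\mu$ by at least $1/d$, so
$$\mu(I_i)\ge d^2/Q\qquad\text{for all } i.$$
Each of the first $j-1$ intervals has $\mu(I_i)\le d^3/Q<1$. Each of them thus contains a point of $R\cup S$, so $j\le d+1$. Also $(d^3/Q)^{j-1}\ge\mu([q])\ge 1/(d^2B)$, so $j\le k$.

Let $W_i$ be the set of $u\in V$ with $u(R\cap I_i)\subseteq P$ and $u(S\cap I_i)\cap P=\emptyset$. By Lemma~\ref{lem:poly},
$$\frac{|W_i|}{|V|}\ge\mu(I_i)-\frac1Q\ge\frac{d^2-1}{Q}>\frac jQ.$$
Lemma~\ref{lem:line} gives $f,g\in V$ and $\lambda_1,\ldots,\lambda_j$ with $f+\lambda_ig\in W_i$ for all $i$. Let $\lambda$ be the step function equal to $\lambda_i$ on $I_i$. Then $G_{f,g,\lambda}$ separates $(R,S)$.\qed
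\end{proof}

\subsection{Size of the Construction}
\begin{lemma}\label{lem:size}
For some $\eps=O(\log\log d/\log d)$, the family $\cG$ has size $O(B^{1+\eps})$ and can be listed in time $O(qB^{1+\eps})$.
\end{lemma}
\begin{proof}
We may assume that $d$ is large, since for bounded $d$ the size and the time are bounded.

If $r\le\log^5d$, then by (\ref{basic}),
$$|\cG|=\binom qr\le\left(\frac{eq}{r}\right)^r\le(6ed)^r\le B^{\log(6ed)/\log(d/r)}=B^{1+O(\log\log d/\log d)}.$$
Each member is written in time $O(q)$.

Let $r>\log^5d$. A step function is described by $k$ pairs, each giving the left endpoint of an interval and the value on it (repeat a pair if there are fewer intervals). So the triples $(f,g,\lambda)$ are encoded by a set of $T=Q^{10\ell}(qQ)^k$ descriptions, and
\begin{align*}
\log T&\le 10\ell^2+(\ell+3\log d)\left(1+\frac{\log B+2\log d}{\ell-1-3\log d}\right)\\
&=O(\log^4d)+\left(1+O\left(\frac1{\log d}\right)\right)\log B.
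\end{align*}
As $\log B\ge r>\log^5d$, we get $|\cG|\le T\le B^{1+O(1/\log d)}$.

To list $\cG$, find $Q$ by trial division in time $2^{O(\ell)}$. Then run through all $T$ descriptions and evaluate (\ref{sets}) for the valid ones, in time $d^{O(1)}$ each. Both $2^{O(\ell)}$ and $d^{O(1)}$ are at most $B^{O(1/\log d)}$.\qed
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Take $h_1,\ldots,h_L$ from Lemma~\ref{lem:hash} and output
$$\cF=\{h_i^{-1}(G)\ :\ i\in[L],\ G\in\cG\}.$$
Given an $(r,s)$-pair $(R,S)$ in $[n]$, choose $i$ with $h_i(R)\cap h_i(S)=\emptyset$. Since $q\ge d$, the two images can be enlarged to an $(r,s)$-pair in $[q]$. Some $G\in\cG$ separates that pair, and then $h_i^{-1}(G)$ separates $(R,S)$. So $\cF$ is an $(n,(r,s))$-CFF.

Each member of $\cF$ is written with $O(n)$ table lookups. By Lemmas~\ref{lem:hash} and~\ref{lem:size}, the size is $O(K\log n)$ and the total time is $O(Kn\log n)$, where $K=q^2+qB^{1+\eps}$. By (\ref{basic}) we have $q\le 6rs\le 6d\log B$ and $d\le B\le N(r,s)$. Therefore
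$$K=O(dB^{1+\eps}\log^2B)=O(N(r,s)\cdot B^{\eps}\log^3B)\le N(r,s)^{1+O(\log\log d/\log d)}$$
as $d\to\infty$, which proves the theorem.\qed

\end{document}
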